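# A short proof of the classification of 2-crossing-critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bokal, Oporowski, Richter and Salazar classified the 2-crossing-critical graphs up to finitely many exceptions. Their central result is that every 3-connected one containing a subdivision of $V_{10}$ is built from 42 tiles. We give a short, self-contained proof of the whole classification theorem. It uses no obstruction lists and no computation.

## 1. Introduction

Graphs may have parallel edges. A graph is *critical* (2-crossing-critical) if its crossing number is at least 2 and every proper subgraph has crossing number at most 1. The Möbius ladder $V_{2n}$ is a $2n$-cycle, the *rim*, with its $n$ long diagonals, the *spokes*.

**The tiled graphs.** Take a 4-cycle $wqw'q'$ with top side $wq$ and bottom side $q'w'$. There are four *upper modifications*:

- (D) Double the edge $wq$.
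- (V) Put a new vertex $y$ on $qw'$ and add $wy$.
- (B) Put new vertices $z$ on $wq$ and $y$ on $qw'$, double $wz$, and add $zy$.
- (A) Put a new vertex $m$ on $wq'$ and add $mq$.

The *lower modifications* are their images under the half-turn $w\leftrightarrow w'$, $q\leftrightarrow q'$.

A *picture* results from one upper and one lower modification. If both put a vertex on the same side, the upper one lies above the lower one or coincides with it. This gives $16+4$ pictures. One further picture, (H), is obtained by subdividing $wq'$ and $qw'$ and joining the new vertices.

A *tiled graph* is made from a cyclic sequence of an odd number $k\ge3$ of pictures. For each $i$, add the edge $w'_iw_{i+1}$, and either identify $q_i$ with $q'_{i+1}$ or join them by two parallel edges (a *digon*). These $21\cdot2$ choices are the 42 tiles, and the tiled graphs form the class $\mathcal T(\mathcal S)$ of [1]. The letters follow [2].

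**Theorem.** *Let $G$ be critical with minimum degree at least 3.*

**(a)** *If $G$ is 3-connected and contains a subdivision of $V_{10}$, then $G$ is a tiled graph.*

**(b)** *If $G$ is 3-connected and contains no subdivision of $V_{10}$, then $G$ has fewer than 1.4 million vertices.*

**(c)** *If $G$ is not 3-connected, then either $G$ is one of 29 explicit graphs, or $G$ arises from a 3-connected critical graph by replacing digons with digonal paths (paths with every edge doubled).*

**Previous results.** The theorem is due to Bokal, Oporowski, Richter and Salazar [1, Theorems 1.1 and 2.14, arXiv numbering]. They have three million in (b), and in (c) a list of 49 graphs that includes our 29. Their proof of (a) takes eleven chapters. It starts from the 103 obstructions for the projective plane and from the classification of minimal 3-representative projective embeddings. I know of no other proof of (a).

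Finiteness in (b) was first proved in [3]. Arroyo [4] bounded the unclassified peripherally 4-connected examples by 4001 vertices. The general structure theorem of [6] does not give (a).

**What is new.** The contribution is the proof. For (a) it has three steps.

1. We embed $G$ in a Möbius band by comparing the drawings obtained by deleting edges from different spokes (Section 3).
2. We give signs to the faces that reach across the band, and show that the sign changes at least three times around it (Section 4).
3. Criticality then becomes a local condition on faces, from which the tiles are read off (Section 5).

Sections 6 and 7 prove (b) and (c). Besides elementary plane topology, we use only the theorems of Menger and Kuratowski, and Hall's theorem [8] that a simple 3-connected nonplanar graph other than $K_5$ contains a subdivision of $K_{3,3}$.

**Borrowed ideas.** Quads, jumps, red edges and their faces, and the bridge-counting plan for (b) come from [1], but no result of [1] is used. The rerouting in Lemma 1 adapts an argument of Tutte (see [7]). The emphasis on disjoint cycles follows [4, 5]. The observation on Kuratowski subgraphs in Section 7 goes back to Širáň [9].

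## 2. Conventions

A *1-drawing* is a drawing in the sphere with at most one crossing. A subgraph is *clean* if none of its edges is crossed. We use three standard facts.

- **(X1)** The two crossing edges lie in every nonplanar subgraph, and on disjoint branches of every subdivision of $K_{3,3}$ or $K_5$.
- **(X2)** They do not lie on two disjoint cycles.
- **(X3)** In a critical graph, no nonplanar subgraph avoids both edges of a digon. Otherwise we could delete one edge and redraw it beside the other.

For a subgraph $H$, an *$H$-bridge* is either an edge outside $H$ with both ends in $H$, or a component of $G-V(H)$ with its edges to $H$. Its *attachments* are its vertices in $H$.

A *twin* is an edge outside $H$ parallel to an edge of $H$. A twin can always be drawn beside an uncrossed mate. We therefore exclude twins from the word *bridge* and restore them without comment.

## 3. The embedding in the Möbius band

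In Sections 3–5, $G$ is 3-connected and critical, and $H\subseteq G$ is a subdivision of $V_{10}$. It has rim $R$, *nodes* $v_j$ ($j$ mod 10), and spokes $s_j=s_{j+5}$.

Identify $R$ with $\mathbb R/10\mathbb Z$ so that $v_j=j$, and put $r_j=[j,j+1]$. Arcs are read in the increasing direction, so $[9,1]=r_9\cup r_0$. A crossed edge used as an end of an arc stands for its crossing point. "Symmetry" refers to the rotations and reflections of $R$.

The *quads* are the cycles $Q_j=Q_{j+5}=s_j\cup r_j\cup s_{j+1}\cup r_{j+5}$. Removing $s_i$ leaves a subdivision $H_i$ of $V_8$, in which $Q_{i-1}$ and $Q_i$ merge into one quad $\bar Q_i$.

### 3.1 Choosing the ladder

An arc of $R$ is *short* if it contains at most two nodes. Call $H$ *stable* if no bridge has all its attachments in a short arc or in one spoke.

**Lemma 1.** *$H$ can be chosen stable.*

*Proof.* Call an $R$-bridge short if its attachments lie in a short arc, and long otherwise. Choose $H$ to maximise the number of edges in long $R$-bridges.

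Suppose there is a short $R$-bridge other than a twin. Then some short $R$-bridge contains a path $P$, internally disjoint from $R$, whose ends bound a short arc $[a,b]$ with an attachment of a long $R$-bridge in $(a,b)$. Otherwise two consecutive attachments of long $R$-bridges would form a 2-cut.

Replace $[a,b]$ by $P$. Extend each spoke ending in $(a,b)$ along the old arc to $a$ or $b$. This can be done disjointly because $[a,b]$ has at most two nodes. We obtain a subdivision of $V_{10}$ with a new rim $R'$.

A short arc of $R'$ with its ends on $R$ corresponds to a short arc of $R$. Hence every long $R$-bridge lies in a long $R'$-bridge, and one of these has gained $[a,b]$. This contradicts the choice of $H$.

Now fix $R$ and the nodes. If a bridge has all its attachments in one spoke, the same argument reroutes that spoke through such a bridge and increases the number of edges in bridges not confined to a spoke. Repeat until no such bridge remains. ∎

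This last rerouting works for any path whose interior vertices have degree 2 in the given subgraph. From now on $H$ is stable.

### 3.2 Drawings with one spoke broken

An *$i$-drawing* is a 1-drawing of $G-e$ for an edge $e$ of $s_i$. Its *faces* are those of $H_i$. Each bridge, together with the pieces of $s_i-e$ to which it attaches, lies in one face.

To list the faces, let $H_i$ have nodes $w_0,\dots,w_7$ and spokes $\sigma_k$ from $w_k$ to $w_{k+4}$. Apply (X1) to its four subdivisions of $K_{3,3}$. The crossing edges $x,y$ lie on $R$, with at least three nodes of $H_i$ on each arc between them.

So $R$ is drawn as a figure eight, with two *lobes* and a third region, the *strip*. Spokes joining the two arcs are *through spokes*. They cut the strip into the clean quads of $H_i$ and two *end faces*. Up to relabelling there are two cases.

- **$x\in[w_0,w_1]$ and $y\in[w_4,w_5]$.** The end faces are $(x,w_1]\cup\sigma_1\cup(y,w_5]$ and $[w_4,y)\cup\sigma_0\cup[w_0,x)$. The two lobes are the *big faces*.
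- **$x\in[w_0,w_1]$ and $y\in[w_3,w_4]$.** The end faces are $(x,w_1]\cup\sigma_1\cup(y,w_5]$ and $[w_3,y)\cup\sigma_3\cup[w_7,x)$. The spoke $\sigma_0$ is *exposed*: it lies in a lobe and cuts off the *small face* $(y,w_4]\cup\sigma_0\cup[w_0,x)$. The *big faces* are $(x,y)$ and $[w_4,w_0]\cup\sigma_0$.

The following facts are read off from this list.

- **(F1)** One quad of $H_i$, or two adjacent ones, are crossed. They contain the boundaries of the end faces and the small face. An exposed spoke has a crossed rim branch at each end.
- **(F2)** A big face meets $R$ in one arc, and no rim branch of a crossed quad lies in the interior of that arc.
- **(F3)** A clean quad meets any other face within one rim branch or spoke.
- **(F4)** If $s_j$ is a through spoke, the face beside it on the side of $Q_j$ has its boundary in $Q_j\cup Q_{j+1}\cup(j+2,j+3)\cup(j+7,j+8)$. This set also contains the attachments of every bridge in that face.

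A bridge is *local* if its attachments lie in some $Q_j$. Call $Q_j$ *flat* if its local bridges can be drawn together in a disc bounded by $Q_j$. By (F3) and stability, **$Q_j$ is flat if it is a clean quad of some $i$-drawing.**

### 3.3 Jumps

A *jump* is a bridge whose attachments lie in three consecutive rim branches. Its *span* is the smallest arc there that contains them. By stability, a span is $[0,c]$ with $2\le c\le3$, up to symmetry. It therefore has one or two interior nodes, and at least one of its ends is a node. A jump with span $[j+1,j+4]$ *blocks* $s_j$.

**Lemma 2.** *Suppose that, in an $i$-drawing, an edge $x$ of the span of a jump crosses $y$.*

1. *If the span lies in $[0,3]$ and $i\ne4$, then either $i=3$, $x\in r_2$, $y\in r_9$, or $i=0$, $x\in r_0$, $y\in r_3$.*
2. *If the jump does not block $s_i$, then up to symmetry its span is $[0,c]$, $x\in r_2$, and either $i=3$ and $y\in r_9$, or $i=4$, $c<3$ and $y\in[8,0]$.*

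*Proof.* The span and a path through the jump form a cycle. In (1) this cycle is disjoint from the cycle $[4,9]\cup s_4$, so $y\in[9,4]$. Three nodes of $H_i$ lie between $x$ and $y$, which leaves the two stated cases.

For (2) with $c=3$, those two cases are mirror images. If $c<3$ and $i\in\{0,4\}$, the cycle is also disjoint from $[3,8]\cup s_3$. This excludes $i=0$ and gives the stated case for $i=4$. ∎

We call a crossing as in (2) *exceptional*, with *pivot* $v_0$.

**Lemma 3.** *The jumps can be drawn together in a disc bounded by $R$. In particular, any two spans are nested or edge-disjoint.*

*Proof.* It suffices to treat two jumps $J,J'$, possibly equal, whose spans share an edge. By the face list, a jump with a clean span lies in a face containing the whole span.

Suppose the spans have a common interior node, say $v_1$. By symmetry, either both lie in $[0,3]$, or one lies in $[0,3]$ and contains $r_1$ while the other lies in $[9,2]$. By Lemma 2(1), both are clean in a 2-drawing. So both jumps lie in the face at $v_1$ that is not incident with $s_1$.

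Otherwise we may assume that one span lies in $[8,1]$ and contains $r_9$, and the other lies in $[0,3]$ and contains $r_1$. In a 3-drawing, Lemma 2(1) allows the first span only the crossing $r_8\times r_1$, and the second only $r_2\times r_9$. Each span rules out the other's crossing, so both are clean. Then $s_0,s_1$ are through spokes and both jumps lie in the same big face.

In either case the jumps are drawn without crossings on the same side of a clean arc of $R$. ∎

### 3.4 Putting a spoke back

Consider a nonlocal bridge with all its attachments in $\bar Q_i$. It is a *cap* if they lie in one of the two rim arcs of $\bar Q_i$, and *skew* otherwise.

Call $s_i$ *tame* if $Q_{i-1}$ and $Q_i$ are flat, every bridge attached inside $s_i$ is local, and $\bar Q_i$ has no skew bridge.

**Lemma 4.** *If $s_i$ is tame, then $\bar Q_i$ is crossed in every $i$-drawing.*

*Proof.* Suppose $\bar Q_0$ is clean in a 0-drawing. Erase $s_0$, the local bridges of $Q_4$ and $Q_0$, and the caps. The face $\bar Q_0$ is now empty. By flatness we can draw all of $s_0$ and those local bridges in it. We show that the caps can be restored too, which gives a 1-drawing of $G$.

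Suppose there are caps on $[9,1]$. They are jumps with span $[9,1]$. By Lemma 3 they fit along the lobe side of this arc, unless another bridge $B$ in that lobe attaches in $(9,1)$. Such a $B$ has an attachment outside $[9,1]$. It has none in $[4,6]$ or inside $s_4$, $s_0$ or $s_1$.

In a 2- or 3-drawing, $[9,1]$ is clean by Lemma 2. So $s_0$ is a through spoke, and a cap lies in the lobe and forces $B$ into a face beside $s_0$. These faces miss the interior of whichever of $s_2,s_3$ is intact. Thus $B$ attaches only to $R$.

By the face list, the 3-drawing confines its attachments to $[0,2)$ or to $(7,0]$. The 2-drawing confines them to $[0,3)$ or to $(8,0]$. They therefore lie in a short arc, contrary to stability. The caps on $[4,6]$ are symmetric. ∎

**Lemma 5.** *$\bar Q_i$ has no skew bridge in either of these cases:*

1. *$\bar Q_i$ is clean in some $(i+2)$- or $(i-2)$-drawing.*
2. *$Q_{i+2}$ is crossed in every $(i-1)$-drawing, or in every $(i+1)$-drawing.*

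*Proof.* Let $i=3$. A skew bridge $B$ has attachments $a\in Q_3-s_3$ and $b\in Q_2-s_3$. In case (1), only a big face can contain both, and it meets $\bar Q_3$ in one rim arc.

In case (2), suppose by symmetry that $Q_0$ is crossed in every 2-drawing. Then $Q_3$ is clean. The face containing $B$ contains $a$ and a point of $(r_2\cup r_7)-s_3$, namely $b$ or an end of $s_2$. By (F4) applied to $s_4$, it is a big face.

Say $a\in r_3$. By (F2), this face misses $r_7\cup r_8$. Choose the deleted edge of $s_2$ at $v_2$. Then $B$ cannot attach inside $s_2$ either, since it would be joined to $v_7$. Hence $B$ is a cap. ∎

### 3.5 Every bridge is local or a jump

**Lemma 6.** *No bridge attaches both inside $s_0$ and inside $r_2$. The same holds for all symmetric positions.*

*Proof.* Suppose $P$ is a path through such a bridge, from $c$ inside $s_0$ to $t\in(2,3)$. Put $K=H\cup P$. Reroute $P$ so that no $K$-bridge has all its attachments in $P$. Let $Z$ and $Z'$ be the cycles formed by $P$, part of $s_0$, and $[0,t]$ or $[t,5]$ respectively. The reflection $j\mapsto5-j$ preserves this situation.

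Since $c$ and $t$ share a face, an $i$-drawing with $i\ne0$ has one of two types.

- **Type I.** The spoke $s_0$ is exposed. The rim branch of $H_i$ ending at $v_0$ crosses the one starting at $v_5$.
- **Type II.** For $i=1,2$, the branch starting at $v_5$ crosses $[t,3]$. For $i=3,4$, the branch ending at $v_0$ crosses $[2,t]$.

Thus every 2-drawing has $Q_0$ crossed and $Q_3$ clean, and every 3-drawing has $Q_4$ crossed and $Q_1$ clean. So $Q_1,Q_3$ are flat, and by Lemma 5 neither $\bar Q_2$ nor $\bar Q_3$ has a skew bridge.

In a type II 2-drawing, let $x\in r_5$ cross $y\in[t,3]$. The faces of $H_2\cup P$ are $Q_3,Q_4,Z$ and the $A_k$ below. In a type II 3-drawing, let $x'\in r_9$ cross $y'\in[2,t]$. The faces of $H_3\cup P$ are $Q_1,Q_0,Z'$ and the $A'_k$.

| $k$ | $A_k$ | $A'_k$ |
|---|---|---|
| 1 | $(x,8]\cup s_3\cup(y,3]$ | $[7,x')\cup s_2\cup[2,y')$ |
| 2 | $[5,x)\cup s_0[v_5,c]\cup P\cup[t,y)$ | $(x',0]\cup s_0[v_0,c]\cup P\cup(y',t]$ |
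| 3 | $(y,x)$ | $(x',y')$ |
| 4 | $[6,1]\cup s_1$ | $[4,9]\cup s_4$ |
| 5 | $(x,6]\cup s_1\cup[1,y)$ | $[9,x')\cup s_4\cup(y',4]$ |

*Step 1: bridges attached inside $s_2$ or $s_3$ are local.* Let $B$ be nonlocal and attached inside $s_2$. By (F4) in a 3-drawing, its attachments lie in $Q_2\cup Q_3\cup(4,5)\cup(9,0)$. In particular $B$ does not contain $P$.

Now delete the edge of $s_2$ at $v_7$. In the resulting 2-drawing, $B$ lies in a face at $v_2$, which is $Z$, $\bar Q_2$ or $A_5$. Together these restrictions put all its attachments in $Q_2$, a contradiction. The spoke $s_3$ is symmetric.

*Step 2: $Q_2$ is flat.* Suppose not. Then all 1- and 4-drawings have type II. In the former, a local bridge of $Q_2$ attaches within $s_2\cup[2,3)$, or within $s_2\cup r_7$, or lies in the end face at $s_3$. In the latter the mirror statement holds. By stability, each such bridge therefore belongs to one of two families:

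- those in the end face at $s_3$ of the first drawing, attached within $(t,3]\cup s_3\cup r_7$;
- those in the end face at $s_2$ of the second drawing, attached within $[2,t)\cup s_2\cup r_7$.

Each family fits in $Q_2$ by itself. As they do not fit together, a member of the first attaches at some $p\in r_7$ and a member of the second at some $q\in r_7$, with $p<q$.

Delete the edge of $s_2$ at $v_7$. There remain two disjoint paths, internally disjoint from $H_2\cup P$: one from $[2,t)$ to $q$, and one from $p$ to $(t,3]$ or the interior of $s_3$. The first can only lie in the face $\bar Q_2$ of a type I drawing. The second must then lie there too, and they cross. This is a contradiction.

*Step 3: drawing $G$.* Now $s_2$ and $s_3$ are tame. By Lemma 4 we have a 2-drawing and a 3-drawing of type II, with notation as in the table.

Draw $K$ with $x$ crossing $x'$. Its faces are $Q_1,Q_2,Q_3,Z,Z'$, the lobe $(x,x')$, and
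$$F_1=(x',1]\cup s_1\cup(x,6],\qquad F_2=[4,x)\cup s_4\cup[9,x'),\qquad F_3=(x',0]\cup s_0\cup[5,x).$$
We insert all $K$-bridges.

- Those attached within $Z$ all lie in the face $Z$ of the 2-drawing, by stability and the choice of $P$. Copy them. Do the same for $Z'$.
- Insert the local bridges of the flat quads $Q_1,Q_2,Q_3$.
- By the 2-drawing, each remaining local bridge of $Q_0$ attaches within $r_0\cup s_1\cup(x,6]$ or within $[5,x)\cup s_0[v_5,c]$. By the 3-drawing, $Q_0$ is flat. So these bridges fit along those paths in $F_1$ and $F_3$. Symmetrically, the remaining local bridges of $Q_4$ fit in $F_2$ and in the other half of $F_3$.
- Every other $K$-bridge attaches within some $A_k\cap A'_l$. By the table, each such intersection lies in $P$, in a short arc, or in one of $(x,8]$, $[6,9]$, $[7,x')$. So these bridges are jumps, and by Lemma 3 they fit in the lobe $(x,x')$.

We have drawn $G$ with one crossing, a contradiction. ∎

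In Step 2, and below wherever it is compared with other $i$-drawings, "1-drawing" has the indexed meaning $i=1$. To keep the two uses apart, we write **$s_1$-drawing** for the indexed one from now on.

**Lemma 7.** *Every quad is flat, and every bridge attached inside a spoke is local.*

*Proof.* Call $Q_j$ *visible* if it is a clean quad of some $i$-drawing. Visible quads are flat.

Suppose $Q_{j-1}$ and $Q_j$ are visible and a nonlocal bridge attaches inside $s_j$. By (F4) and its mirror image, its attachments lie in $s_j\cup(j+2,j+3)\cup(j+7,j+8)$. This contradicts stability or Lemma 6. So it suffices to show that every quad is visible.

Suppose $Q_0$ is crossed in all 2-, 3- and 4-drawings. The opposite quads $Q_3$, $\bar Q_3$ and $Q_2$, respectively, are then clean. Thus $Q_2,Q_3$ are visible, and with Lemma 5(2) the spoke $s_3$ is tame. But $\bar Q_3$ is clean in a 3-drawing, contrary to Lemma 4. ∎

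**Lemma 8.** *Every nonlocal bridge $B$ is a jump.*

*Proof.* By Lemma 7, all attachments of $B$ lie on $R$.

First suppose $B$ attaches at $a\in(7,9)$ and $c\in(1,3)$. If $\bar Q_0$ were crossed in a 0-drawing, no face could hold $B$. Indeed, (F2) excludes the big faces, the crossed quads miss $a$ or $c$, and $B$ is nonlocal.

So $s_0$ is not tame, which means that $\bar Q_0$ has a skew bridge. By Lemma 5(1), $\bar Q_0$ is crossed in all 2- and 3-drawings.

In a 3-drawing, (F2) again excludes the big faces, and neither face beside $s_0$ contains both $a$ and $c$. So $B$ lies in the face $\bar Q_3$, or in an end or small face within $\bar Q_3\cup Q_4$ that misses $s_0$. Its attachments therefore lie in $[2,5)\cup[7,0)$. Symmetrically they lie in $(0,3]\cup(5,8]$. Hence they lie in $Q_2$, a contradiction.

Two points of $R$ that are not in this position, up to rotation, either lie in three consecutive branches or are the ends of a spoke. If all pairs of attachments are of the first kind, then $B$ is a jump, since $3\cdot3<10$. So suppose $B$ attaches at $v_0$ and $v_5$. Its other attachments lie in $r_2\cup r_7$, and there is at least one.

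Replace $s_0$ by a path through $B$. If $G$ has no edge $v_0v_5$, the rerouting of spokes in Lemma 1 keeps the new spoke inside $B$. It gives a stable ladder that violates Lemma 7.

If $f=v_0v_5$ is an edge, take a 1-drawing of $G-f$. It contains the new $V_{10}$, so each arc between the crossing edges has at least four nodes. A face beside a through spoke then extends less than two branches from it. Hence the new spoke is not a through spoke, and $B$ lies in a lobe with $v_0,v_5$ as its outermost attachments. We can draw $f$ alongside $B$, a contradiction. ∎

**The embedding.** Fill each quad with a disc holding its local bridges and twins. This gives a Möbius band bounded by $R$. Along each maximal span, glue on a disc holding the jumps within that span, bounded by the span and an *outer path* through one of them (Lemma 3).

Thus **$G$ is embedded in a Möbius band whose boundary is a cycle of $G$.** The edges and interior vertices of spans are *covered*. The other edges and vertices of $R$ are *uncovered* and lie on the boundary.

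## 4. Signed faces

Lift a graph embedded in this way to the universal cover $\mathbb R\times[0,1]$. Let $\tau$ be the shift by one turn of the band. It exchanges the top and bottom lines. Faces now mean closed faces of this embedding.

A face is *positive* if it contains a top edge and meets the bottom line. It is *negative* if it contains a bottom edge and meets the top line. These top and bottom edges are *red*.

Each signed face separates left from right, so the signed faces are linearly ordered. The shift $\tau$ reverses signs. A *conflict* is a positive face and a negative face that meet or coincide. The embedding is *alternating* if there are faces $\Phi_1<\Phi_2<\Phi_3<\tau\Phi_1$ with signs $+,-,+$.

**Lemma 9.** *$G$ has no conflict.*

*Proof.* Let a positive face $\Phi$ with top edge $x$ meet a negative face $\Psi$ with bottom edge $y$. They lie in the same quad or in adjacent quads. If $\Phi=\Psi$, cut the band through this face from $x$ to $y$, lay it flat, and rejoin $x$ and $y$ with one crossing.

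Otherwise say $\Phi<\Psi$, and let $z$ be a common vertex. Cut through $\Phi$ from $x$ to a bottom vertex $p$, and through $\Psi$ from $y$ to a top vertex $q$. The band falls into two discs.

The outer boundary of the graph between the cuts visits $x,q,z,y,p,z$ in this order, where possibly $z=p$ or $z=q$. Reflect its lower part at the cut vertex $z$. The terminals now have cyclic order $x,q,p,y$. On the other disc their order is $y,q,p,x$. So the two parts can be rejoined in the sphere with only $x$ and $y$ crossing. ∎

**Lemma 10.** *A graph with an alternating, conflict-free embedding whose faces are bounded by cycles has crossing number at least 2.*

*Proof.* Consecutive faces among $\Phi_1,\Phi_2,\Phi_3$ and their translates have opposite signs. So all these faces are pairwise disjoint. The boundary of each contains two edge-disjoint paths across the band. Choosing one from each $\Phi_k$ gives a subdivision of $V_6=K_{3,3}$ whose rim is the boundary cycle. By (X1), only boundary edges can cross in a 1-drawing.

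The face of a non-red boundary edge lies between two consecutive chosen spokes and misses the opposite line. The rest of its boundary can replace that edge, leaving a $K_{3,3}$ minor. So both crossing edges are red.

By (X2), suitable lifts of their faces meet. These have the same sign and no face of opposite sign between them. The two edges thus lie on equal or adjacent branches of our $K_{3,3}$, contrary to (X1). ∎

The rest of this section shows that $G$ is alternating.

For an edge $z$ of $R$, let $F(z)$ be the face at $z$ inside its quad. For a spoke edge $e$, let $F_e$ be the union of the two faces at $e$. When $e$ is deleted, write $F^*(z)$ for the face containing $F(z)$. It is $F(z)$ or $F_e$, and by 3-connectivity it is bounded by a cycle.

**Lemma 11.** *Let $e$ lie on an unblocked spoke $s_i$, and let $x$ cross $y$ in a 1-drawing of $G-e$.*

1. *$F^*(x)$ meets $F^*(y)$.*
2. *If $y$ is uncovered, then $F^*(y)$ contains an uncovered vertex of the rim branch $\rho$ of $H_i$ opposite to $y$.*
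3. *One of $F^*(x),F^*(y)$ is $F_e$.*
4. *If $x$ is covered, label the crossing as in Lemma 2(2). Then $y$ is uncovered and $v_0\in F^*(y)$. Moreover $F_e=F^*(x)$ if $i=3$, and $F_e=F^*(y)$ if $i=4$.*

*Proof.* (1) follows from (X2).

(2) Write $\rho=[w_0,w_1]$, so that $x\in[w_7,w_2]$. In the arc $[w_6,w_3]$, replace each maximal span that covers a vertex of $\rho$ by its outer path. By Lemma 2(2), none of these spans contains $x$.

The resulting path has both ends on the quad of $H_i$ opposite to that of $y$. Closing it up through that quad gives a cycle through $x$ that meets the disc of the quad of $y$ only in uncovered vertices of $\rho$. By (X2), this cycle meets $F^*(y)$.

(4) A span containing $y$ would, by Lemma 2(2), have interior nodes $v_0,v_1$. It would then be neither nested with nor edge-disjoint from $[0,c]$. So $y$ is uncovered.

The cycle formed by $[0,c]$ and its jump must meet $F^*(y)$, and can do so only at $v_0$. The quads $Q_2$ and $Q_4$ are disjoint. So by (1), if $i=3$ then $F^*(x)$ extends beyond $Q_2$, and if $i=4$ then $F^*(y)$ extends from $Q_2$ to $v_0$. In each case that face is $F_e$.

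(3) By (4) we may assume that both edges are uncovered. If neither face is $F_e$, then (1) and (2) give a conflict in $G$. ∎

Call a node *good* if it is uncovered and its spoke is unblocked.

**Lemma 12.** *Let $v_j$ be good, lift it to the top line, and let $e$ be the spoke edge at $v_j$. Then $F_e$ meets a negative face. In particular, $[j+3,j+7]$ contains a red edge.*

*Proof.* Say that a good node *fails* if the conclusion is false for it. By Lemma 11(3), the crossing edges of $G-e$ can be named $a\in[j-2,j+2]$ and $b\in[j+3,j+7]$.

Suppose $b$ is uncovered. If $F^*(b)=F_e$, then $F(b)$ contains $v_j$ and is negative. Otherwise $F(b)$ is negative by Lemma 11(2), and it meets $F^*(a)=F_e$.

So if $v_j$ fails, then $b$ is covered and the crossing is exceptional. Up to symmetry, there is a span $[0,c]$ with $c>2$, we have $b\in r_2$, and $j\in\{8,9\}$.

*No span is $[d,9]$ with $d<7$.* For $j=8$ this holds because $v_8$ is uncovered. For $j=9$, such a span would force the uncovered edge $a$ into $r_9$. Its jump would then form, with $r_9$, $s_0$ and $[5,d]$, a cycle through $a$ disjoint from $Q_2$. This contradicts (X2).

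Since spans are nested or edge-disjoint, it follows that the pivot $v_0$ is good.

*The pivot fails too.* Suppose a negative face $\Psi$ shows otherwise. It lies in $Q_3$, $Q_4$, $Q_0$ or $Q_1$. Since $(0,2]$ is covered, it lies in $Q_3$ or $Q_4$, or contains $v_0$. In the lift it therefore meets every connected set that joins $Q_2$ to $v_0$.

If $j=9$, then $F_e$ is such a set by Lemma 11. If $j=8$, then $F_e\cup F(a)$ is such a set, and $F(a)$ is positive and so misses $\Psi$. Either way $\Psi$ meets $F_e$, contrary to the failure of $v_j$.

Apply all this to the failing node $v_0$. Its pivot is uncovered, so it is $v_8$ or $v_9$, and $v_9$ was excluded above. Hence there is a span $[c',8]$ with $c'<6$, and both $v_0$ and $v_8$ fail. Take $[0,c]$ and $[c',8]$ maximal.

These two spans prevent $s_1$ and $s_2$ from being blocked. By Lemma 2(1), they are clean in $s_1$-drawings and 2-drawings. By Lemma 11(3), an edge $z\in[5,c']$ is crossed in an $s_1$-drawing, and an edge $z'\in[c,3]$ is crossed in a 2-drawing.

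A span containing $z$ would start at $v_3$, and one containing $z'$ would end at $v_5$. These cannot both exist, so by symmetry $z$ is uncovered. By Lemma 11(2), $F^*(z)$ contains $v_0$. Since $v_0\notin Q_1$, so does $F(z)$. Thus $F(z)$ is a negative face at $v_0$, and $v_0$ does not fail. ∎

**Lemma 13.** *$G$ is alternating.*

*Proof.* We first show that at most one span has length 3.

Suppose $[0,3]$ and $[3,6]$ are spans. The crossing of a 3-drawing cannot lie within $[6,0]$. By Lemma 2(1) and symmetry it is $r_2\times r_9$. But $r_2$, the second jump, $r_6$ and $s_2$ give a cycle disjoint from $Q_4$, contrary to (X2).

The remaining possibilities are $[0,3]$ together with $[4,7]$ or $[5,8]$. Then $s_1$ is unblocked by the previous case. By Lemma 2(1), $\bar Q_1$ is clean in an $s_1$-drawing, contrary to Lemma 11(3).

So at most one spoke is blocked. Good nodes therefore exist, and by Lemma 12 so do signed faces.

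Suppose $G$ is not alternating. Then the sign changes exactly once per turn. Take a maximal run of positive faces, and let $I$ be the arc of $R$ from its first red edge to its last, inclusive. We have:

- $I$ contains all red edges.
- The interior of $I$ does not contain both ends of a spoke.
- The interior of $I$ contains no good node. At such a node $F_e$ would lie within the run, so by Lemma 9 it could not meet a negative face.
- If a covered node is interior to $I$, then its maximal span has an end that is an uncovered node interior to $I$.

If no spoke is blocked, then $I$ has no interior node, say $I\subseteq r_0$. Either $v_1$ is uncovered, or its maximal span starts inside $r_0$ and ends at $v_3$. So $v_1$ or $v_3$ is good. Lemma 12 then gives a red edge outside $r_0$, a contradiction.

Otherwise let $[0,3]$ be a span, blocking $s_4$. Then $v_0$ and $v_3$ are good, so $[3,7]$ and $[6,0]$ contain red edges. There is none in $r_6$, since all of $r_1$ is covered. As $v_0$ is not interior to $I$, both $v_6$ and $v_7$ are, and hence they are covered.

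Their maximal spans must end at $v_4$ or $v_9$, the only uncovered nodes that can fail to be good. By length, the span over $v_6$ ends at $v_4$ and the span over $v_7$ ends at $v_9$. So both ends of $s_4$ are interior to $I$, a contradiction. ∎

## 5. Reading off the tiles

By Lemmas 9 and 13, no face meets one of its own translates. By 3-connectivity, two faces share at most two vertices, and these are consecutive on both. The same holds for a signed face and a boundary line. Lemma 10 and criticality now give:

**(C)** *Deleting any edge not on the boundary of the band creates a conflict.*

We no longer need $H$.

**The signs alternate.** Suppose $\Phi<\Phi'$ are consecutive signed faces, both positive. Delete the edge of $\Phi$ that follows its top edge on the right. The other face at this edge meets the top line, so it has no bottom edge. The merged face is therefore not negative. It lies between $\Phi$ and $\Phi'$ inclusive, so it meets no negative face. This contradicts (C).

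So there is an odd number $k\ge3$ of signed faces per turn, and they are pairwise disjoint. Each has one red edge. It meets the opposite line in one vertex, or in two vertices joined by parallel edges, which by (C) form a digon. These are exactly the connections between pictures in a tiled graph.

It remains to identify the part of $G$ between a positive face $\Phi$ and the next negative face $\Psi$. It is bounded by a cycle with corners $w,q,w',q'$. The left side, from $w$ to $q'$, lies on $\Phi$. The right side, from $q$ to $w'$, lies on $\Psi$. Every vertex other than a corner has at least three neighbours, all in this part.

Call a face of this part *upper* if it has a top edge, *lower* if it has a bottom edge, and *plain* otherwise. Upper faces miss the bottom and lower faces miss the top. By (C):

**(E)** *Each interior edge separates an upper face from a face meeting the bottom, or a lower face from a face meeting the top.*

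Let $wm$ be the first edge of the left side, and let $A$ be the face of our part at this edge. Deleting $wm$ merges $A$ with $\Phi$ into a face with no bottom edge. By (C), $A$ meets the right side.

Follow the boundary of $A$ from $w$, away from $m$, until it first reaches the right side, at $y$. Call this path $U$. Define $m',A',U'$ in the same way from $w'$.

If $y=w'$, then $A'$ lies above $U$ and also contains both $w$ and $w'$. Both faces at the last edge of $U$ are then plain, contrary to (E). So $y\ne w'$.

The faces above $U$ therefore miss the bottom. By (E), no interior edge lies strictly above $U$. There are two possibilities.

- **$A$ is upper.** By (E), $U$ has no interior edge. So $U$ is the top side, and this is the single edge $wq$.
- **$A$ is plain.** All edges of $U$ are interior, and by (E) $A$ meets the bottom. The internal vertices of $U$ are exactly those of the top side, as there are no vertices of degree 2. Each needs three distinct neighbours, so there is at most one, and none if $y=q$. This gives (D), (V) or (B).

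The same holds for $A'$. If $A=A'$, this face is plain and we have one of nine pictures.

If $A\ne A'$, some interior edge lies between $U$ and $U'$. Only $A$ and $A'$ can be non-plain there. So by (E) and symmetry we may assume that $A$ is upper. The interior edges of $A$ form a path $N$ from $m$ to the right side.

- **$A'$ is plain.** By (E), the only interior edges are those of $N$ and $U'$. So $N$ is one edge. It ends at $q$, because $A'$ meets the top. This is (A) above and (D), (V) or (B) below, where $U'$ ends at or below $m$.
- **$A'$ is lower.** Define $N'$ symmetrically. All interior edges lie in $N\cup N'$. If there is no third face, then $N=N'$ is one edge and we have (H). A third face is plain and borders both $A$ and $A'$. By (E) it meets the top and the bottom, necessarily at $q$ and $q'$. Then $N=mq$ and $N'=m'q'$, which is (A) above and below.

In every case the part is a picture. This proves (a). ∎

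## 6. Graphs without $V_{10}$

Let $G$ be 3-connected and critical, with no subdivision of $V_{10}$ and more than 26 vertices. By Hall's theorem it contains a subdivision $H$ of $K_{3,3}$. By rerouting, we may assume that no bridge has all its attachments in one branch. A *leg* of a bridge is an edge of it incident with $H$.

We use the following replacement principle.

**(R)** *Let $X$ be an induced 2-connected subgraph with $G-V(X)$ connected. Suppose $X$ has a plane drawing whose outer cycle $C$ contains every vertex with a neighbour outside $X$. If $e\in E(X)\setminus E(C)$, then $C$ is crossed in every 1-drawing of $G-e$.*

Indeed, if $C$ is clean then $G-V(X)$ lies on one side of it, and we can redraw $X$ on the other.

**Lemma 14.** *A bridge has at most two legs on each branch. If it has $\ell\ge3$ legs, it has at most $3(\ell-2)$ vertices outside $H$.*

*Proof.* Take the union of the bridge, a branch $b$, and the twins of the edges of $b$. We show that each block $X$ of this union is an edge or a cycle. Suppose not.

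The subgraph $X$ is induced, and $G-V(X)$ is connected. Contract $G-V(X)$ to a vertex $o$. If the result is planar, (R) applies. But if $b$ uses edges of $X$, it can be rerouted along either arc of $C$. So in any case $C$ is clean by (X1), a contradiction.

Otherwise take a Kuratowski subgraph $L$ of the contracted graph. Deleting $o$, if present, and the resulting pendant paths leaves a 2-connected graph $Y\subseteq X$ of cycle rank at most 6. Reroute $b$ so that it meets $Y$ in at most one path. Extend the at most four pendant paths until they reach $H-V(Y)$ or one another.

In a 1-drawing of the union of $H$, $Y$ and these paths, $Y$ is clean by (X1), and everything else lies in one face of $Y$. That would make $L$ planar. So this union is $G$. Its cycle rank is at most $4+6+4$, whence $|V(G)|\le26$, a contradiction.

The first assertion follows. For the second, split the attachments into $\ell$ leaves and replace each cycle by a star with a new centre. By (X3) these cycles have length at least 3. In the resulting tree, each old non-leaf vertex has degree at least 3 or is adjacent to a new centre. The degrees that are at least 3 sum to at most $3(\ell-2)$. ∎

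Delete one bridge $B_0$ and fix a 1-drawing of the rest. The nodes and the crossing cut $H$ into 11 *segments*. Each face of $H$ is bounded by at most four segments, from different branches. The two faces along a segment meet only in that segment.

For segments $\alpha,\beta$ on a common face, consider the bridges in that face attached both inside $\alpha$ and to $\beta-\alpha$. They are linearly ordered.

*No ten of them are pairwise disjoint.* Otherwise eight disjoint ones attach inside both segments.

If $\alpha,\beta$ lie on disjoint branches, five of these give a subdivision of $V_{10}$. This is because $K_{3,3}$ has cycles through two disjoint edges in both relative directions.

If the branches are adjacent, split the middle six bridges into two consecutive triples. Each triple spans a subpath of $\alpha$ and a subpath of $\beta$. Choose a triple whose subpaths do not contain all attachments of $B_0$. Let $X$ consist of these subpaths and all twins and bridges attached only to them. Apply (R) with $e$ in the middle bridge. The bridge farthest from the common node lets a subdivision of $K_{3,3}$ bypass any edge of either subpath. So $C$ is clean, a contradiction.

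Greedily, each such family now splits into at most nine runs of consecutive bridges with a common attachment, the *hub*. Mark the nodes, the crossing, the attachments of $B_0$, and the attachments on $\alpha$ of the first and last bridge of each run. There are at most
$$7+18+11\cdot2\cdot3\cdot9\cdot4=2401$$
marks. They cut $H$ into at most 2405 arcs.

Fix such an arc $\gamma\subseteq\alpha$. A bridge attached inside $\gamma$ lies between the first and last bridges of a run whose hub is off $\alpha$. So all these bridges on one side of $\gamma$ attach only to $\alpha$ and to one vertex $u$. Those on the other side attach only to $\alpha$ and to a vertex $u'\ne u$. Each has at most four legs.

Call an edge of $\gamma$ *free* if it has no twin and does not lie between two attachments on $\alpha$ of one bridge.

*Three consecutive bridges on one side, with all their attachments on $\alpha$ inside $\gamma$, span a free edge.* Let $X$ consist of the subpath they span, their hub, and all twins and bridges attached only there. Apply (R) with $e$ a leg of the middle bridge at the hub. By (X1), the crossed edge of $C$ lies on the subpath and is free.

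*There are at most 13 free edges.* Call the part of $\gamma$ between consecutive free edges, with its twins and bridges, a *cell*. Each cell has a bridge, by 3-connectivity. A union $X$ of consecutive cells lies in a disc and is joined to the rest of $G$ only through two free edges and the hubs.

Suppose two consecutive cells have all their bridges on the same side. Delete a hub leg in one, and take a 1-drawing. Redraw both cells along a path from $\alpha$ to the hub in the other cell, using $\alpha$ for the two free edges. This gives a 1-drawing of $G$. Hence any two consecutive cells have bridges on both sides.

Now suppose $X$ consists of 13 cells. Delete a hub leg in the seventh, and take a 1-drawing. The first six or the last six cells, with the free edges between them, are clean. They contain paths from $\alpha$ to $u,u',u$, in this order.

The two paths to $u$ form a clean cycle with part of $\alpha$, and the rest of $H$ lies on one side of it. So the paths to $u$ and $u'$ leave $\alpha$ on opposite sides. We can redraw $X$ along these two paths and the piece of $\alpha$ between them. This again gives a 1-drawing of $G$, and proves the claim.

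**Counting.** The free edges cut $\gamma$ into at most 14 pieces. Each has at most two bridges per side, apart from at most four bridges in all that reach an end of $\gamma$. So at most 60 bridges attach inside $\gamma$. Each accounts for at most $2+6$ vertices, and every interior vertex of $\gamma$ is an attachment.

Every other vertex is marked, or lies in a bridge with at least three attachments, all marked. By Euler's formula there are at most $2\cdot2401$ such bridges besides $B_0$. Each has at most 48 vertices outside $H$. Hence
$$|V(G)|\le2405\cdot480+2401+4803\cdot48<1.4\cdot10^6.$$
This proves (b). ∎

## 7. Graphs that are not 3-connected

The crossing number is additive over blocks. So if $G$ is not 2-connected, it is the union of two Kuratowski subgraphs with at most one common vertex. There are three disjoint unions. A common vertex is a node or a subdividing vertex of each subgraph, which gives ten more graphs.

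Now let $G$ be 2-connected. Write $G=G_1\cup G_2$, where the parts share only two vertices $u,v$ and each has a further vertex. Let $G_i^+$ be $G_i$ with a new edge $uv$.

**Case 1: both $G_i^+$ are nonplanar.** Let $K$ be a Kuratowski subgraph of $G_i^+$. If it avoids the new edge, take a path $P$ through that edge meeting $K$ exactly in its ends. We claim that $K\cup P$ has a Kuratowski subgraph containing $P$, unless $P$ joins two nonadjacent nodes of a $K_{3,3}$.

If both ends of $P$ lie on one branch, reroute that branch. Otherwise we may assume that one end $m$ is interior to a branch. Let $z$ be the other end.

- For $K_5$ with nodes $a,b,c,d,e$, say $m$ lies on $ab$, and $z$ is $c$ or is interior to a branch at $c$. Use the $K_{3,3}$ with classes $\{m,d,e\}$ and $\{a,b,c\}$.
- For $K_{3,3}$, say $m$ lies on $a_1b_1$, and $z$ is $a_2$ or is interior to a branch at $a_2$. Use the classes $\{a_1,a_2,a_3\}$ and $\{m,b_2,b_3\}$.

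In both cases $z$ replaces $c$ or $a_2$ if it lies on a branch that is still used. This proves the claim.

Hence $G$ contains subdivisions of two *pieces*, with their terminals joined by two disjoint, possibly trivial, paths. A piece is $K_5-e$ or $K_{3,3}-e$ with the ends of $e$ as terminals, or $K_{3,3}$ with two nonadjacent terminals.

Each piece has two edge-disjoint paths between its terminals. By (X1), both crossing edges in a 1-drawing of this subgraph would lie on the joining paths. But those paths lie in one branch of a Kuratowski subgraph, or outside it. So there is no 1-drawing, and the subgraph is $G$.

There are six pairs of pieces, and 0, 1 or 2 of the joining paths are edges. Two copies of $K_{3,3}$ with a joining edge are not critical. This leaves 16 graphs, all simple, and $13+16=29$.

**Case 2: $G_2^+$ is planar.** Then $G_1^+$ is nonplanar. The union of $G_1$ and a $u$–$v$ path in $G_2$ is a proper subgraph, so it has a 1-drawing. We could draw $G_2$ along that path if the path were clean, or if a single edge separated $u$ from $v$ in $G_2$.

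So $G_2$ has two edge-disjoint $u$–$v$ paths. Chosen with the fewest edges, they form a chain of cycles. By (X1), this chain would be clean in any 1-drawing of its union with $G_1$, and we could then draw all of $G$. Hence that union is $G$, and by the degree condition $G_2$ is a digonal path.

Replace $G_2$ by one digon, obtaining $G'$. The same argument shows that $G'$ has no 1-drawing. Deleting an edge of the new digon leaves $G_1^+$, which has one. For $e\in E(G_1)$, an optimal drawing of $G-e$ has a clean $u$–$v$ path in $G_2$, so $G'-e$ has a 1-drawing too.

Thus $G'$ is a smaller 2-connected critical graph with minimum degree at least 3. It has a digon, so it is not one of the 16 graphs of Case 1. Induction on the number of vertices proves (c). ∎

## References

1. D. Bokal, B. Oporowski, R. B. Richter, G. Salazar, Characterizing 2-crossing-critical graphs, *Adv. Appl. Math.* 74 (2016), 23–208; arXiv:1312.3712.
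2. D. Bokal, M. Chimani, A. Nover, J. Schierbaum, T. Stolzmann, M. H. Wagner, T. Wiedera, Properties of large 2-crossing-critical graphs, *J. Graph Algorithms Appl.* 26 (2022), 111–147.
3. G. Ding, B. Oporowski, R. Thomas, D. Vertigan, Large non-planar graphs and an application to crossing-critical graphs, *J. Combin. Theory Ser. B* 101 (2011), 111–121.
4. A. M. Arroyo Guevara, *On 2-crossing-critical graphs with a $V_8$-minor*, thesis, University of Waterloo, 2014.
5. A. C. Silva, A. Arroyo, R. B. Richter, O. Lee, Graphs with at most one crossing, arXiv:1901.09955.
6. Z. Dvořák, P. Hliněný, B. Mohar, Structure and generation of crossing-critical graphs, SoCG 2018; arXiv:1803.01931.
7. M. Juvan, J. Marinček, B. Mohar, Elimination of local bridges, *Math. Slovaca* 47 (1997), 85–92.
8. D. W. Hall, A note on primitive skew curves, *Bull. Amer. Math. Soc.* 49 (1943), 935–936.
9. J. Širáň, Edges and Kuratowski subgraphs of non-planar graphs, *Math. Nachr.* 113 (1983), 187–190.
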